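\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{note}{Note}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
\LARGE\textbf{Mushy regions and optimal continuity of the temperature in the two-phase space-fractional Stefan problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract:} Starting from the one-phase model with Caputo flux studied in \cite{RRV}, we consider a material in which both phases conduct heat through a non-local flux. For two-sided kernels, in every dimension, we prove that the liquid fraction of a bounded solution is absolutely continuous in time and changes only inside the mushy region. Hence a sharp interface cannot move. For the one-sided Caputo flux, a sharp front with the liquid on its left can recede but cannot advance. We then use the first result to find the optimal modulus of continuity of the temperature for the fractional Laplacian of order $\si<n$ in $\R^n$. It is $|\log r|^{-n/(n-\si)}$.
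}

\section{Introduction}

This paper studies phase change under a non-local heat flux when both the liquid and the solid conduct heat. Our starting point is the model proposed by Voller \cite{Vo1} and analysed by Ryszewska \cite{Ry} and by Roscani, Ryszewska and Venturato \cite{RRV}. That model has one active phase, and its interface is assumed to be sharp. We ask whether a sharp interface is still possible when both phases are active, and how regular the temperature is.

Let us describe the model. The material occupies a slab $(0,\ell)$, it melts at temperature zero, and all physical constants equal one. Its state is given by the temperature $u$ and the liquid fraction $\chi\in H(u)$, where
\[
H(u)=\{0\}\ \text{ if }u<0,\qquad H(0)=[0,1],\qquad H(u)=\{1\}\ \text{ if }u>0 .
\]
The enthalpy $e=u+\chi$ and the flux $q$ satisfy the energy balance $e_t+q_x=0$. In place of Fourier's law $q=-u_x$ we take, for $\al\in(0,1)$ and $\theta\in[0,1]$,
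\begin{equation}\label{flux}
q(x,t)=-\frac{\theta}{\Gamma(1-\al)}\int_0^x\frac{u_y(y,t)}{(x-y)^{\al}}\,dy-\frac{1-\theta}{\Gamma(1-\al)}\int_x^\ell\frac{u_y(y,t)}{(y-x)^{\al}}\,dy .
\end{equation}
The choice $\theta=1$ is the Caputo flux $q=-D^\al_xu$ of \cite{RRV}. If the phases are separated by a point $s(t)\in(0,\ell)$, so that $\chi=\one_{\{x<s(t)\}}$, the energy balance becomes the sharp interface problem
\begin{equation}\label{sharp}
\begin{array}{lll}
(i)& u_t+q_x=0 & x\neq s(t),\\
(ii)& u\ge0\ \text{ for }x<s(t),\quad u\le0\ \text{ for }x>s(t) & 0<t<T,\\
(iii)& \dot s(t)=q(s(t)^-,t)-q(s(t)^+,t) & 0<t<T.
\end{array}
\end{equation}

We shall not assume that the interface is sharp, and we work in any dimension $n$. Let $\cL$ be a non-local diffusion operator of order $\si\in(0,2)$ with kernel $K$. The main examples are $\cL u=-q_x$, for which $\si=1+\al$, and $\cL=-(-\Delta)^{\si/2}$. The problem studied in this paper is the following: find $u$ and $\chi$ such that, in $Q=\Omega\times(0,T)$,
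\begin{equation}\label{P}
\begin{array}{ll}
(i)& \p_t(u+\chi)=\cL u,\\
(ii)& \chi\in H(u).
\end{array}
\end{equation}
The set $\cM=\{0<\chi<1\}$ is called the \emph{mushy region}.

The literature on the Caputo flux is mostly concerned with sharp fronts in the one-phase case. Self-similar solutions were found in \cite{RTV}, existence and uniqueness results appear in \cite{Ry,RRV,RRV2}, and \cite{survey} is a recent survey. Sharp and diffuse interface models were compared in \cite{Vo2}. For Fourier's law, a mushy region does not form unless there are heat sources; see \cite{GZ}. For integrable kernels it does form \cite{BCQ}, but then $e_t$ is bounded and no interface condition can arise. For the fractional Laplacian, del Teso, Endal and V\'azquez developed the basic theory with one phase \cite{DEV1} and with two phases \cite{DEV2}; see also \cite{LV}. The paper \cite{DEV2} is the closest to ours. It constructs two-phase self-similar solutions on the line, one of them with a stationary sharp interface, and gives analytical and numerical evidence that the others have a mushy interval. We know of no earlier result that decides whether a general two-phase solution can have a moving sharp interface.

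The continuity of the temperature was proved for Fourier's law by Caffarelli and Friedman \cite{CF} and by Caffarelli and Evans \cite{CE}. The non-local case is due to Athanasopoulos and Caffarelli \cite{AC}; see \cite{ACM} for general kernels. A logarithmic modulus of continuity was obtained in \cite{KLP} for a wide class of non-local operators. To our knowledge the optimal modulus was not known, even for the fractional Laplacian.

In Section 2 we fix the operators and the notion of solution, and prove an inequality of Kato type. Section 3 describes how the liquid fraction evolves, first for two-sided kernels and then for the Caputo flux. In Section 4 we estimate the modulus of continuity and show that the estimate is optimal.

The main results are the following.

$(i)$ If $K$ is comparable to $|z|^{-n-\si}$, every bounded solution satisfies
\[
\p_t\chi(x,t)=\one_{\cM}(x,t)\int_{\R^n}u(x+z,t)K(z)\,dz\ \in L^1_{loc}(Q)
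\]
(\textbf{Theorem \ref{structure}}). All the latent heat is therefore exchanged in the mushy region, and none on an interface. In particular, $s$ is constant in every solution of \eqref{sharp} with $0<\theta<1$. For $\theta=1$, the front cannot advance (\textbf{Theorem \ref{caputo}}).

$(ii)$ For the fractional Laplacian in $\R^n$, with $n>\si$, the temperature has the modulus of continuity $|\log r|^{-n/(n-\si)}$ (\textbf{Theorem \ref{modulus}}), and this modulus is optimal (\textbf{Theorem \ref{optimal}}). Thus the temperature is always Dini continuous, but there is no a priori H\"older estimate. For comparison, the modulus in \cite{CF} for the classical one-phase problem with $n\ge3$ is $|\log r|^{-\beta}$ with $\beta<2/(n-2)$.

Several ideas come from earlier work. The interaction term kept in Lemma \ref{kato} is the analogue of the extra term in the energy inequality of Caffarelli, Chan and Vasseur \cite{CCV}. The limit in a mollified chain rule is modelled on DiPerna and Lions \cite{DL}. The use of $u_+$ and $u_-$ as two subsolutions is classical \cite{CE}, and removing a small negative part by means of distant positive mass is a device from \cite{CRS}. We also use Duvaut's integration in time, and Kruzhkov's argument for passing from continuity in space to continuity in time.

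\section{Preliminary results}

\subsection{Basics of non-local operators}

We write $v_\pm=\max\{\pm v,0\}$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{defi}\label{defL}
Let $\si\in(0,2)$ and let $K$ be measurable on $\R^n$, with $0\le K(z)\le\Lambda|z|^{-n-\si}$. Assume that $\si>1$ or that $K$ is even. We set
\[
\cL\phi(x)=\int_{\R^n}\big(\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)\big)K(z)\,dz .
\]
If $K$ is even, the gradient term is omitted and the integral is a principal value. The adjoint $\cL^*$ has the kernel $K(-z)$. We call $K$ \emph{two-sided} if also $K(z)\ge\lambda|z|^{-n-\si}$ for some $\lambda>0$. For $v\ge0$ we put\[
Jv(x)=\int_{\R^n}v(x+z)K(z)\,dz\in[0,\infty],
\]
and for $v$ of either sign we put $Jv=Jv_+-Jv_-$ when both terms are finite.
\end{defi}

\begin{remark}\label{slab}
Extend $u$ to the line by its values at $x=0$ and $x=\ell$. Two integrations by parts show that the flux \eqref{flux} satisfies $-q_x=\cL u$ in $(0,\ell)$, with
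\[
K(z)=\frac{\al(1+\al)}{\Gamma(1-\al)}\,\frac{\theta\one_{\{z<0\}}+(1-\theta)\one_{\{z>0\}}}{|z|^{2+\al}} .
\]
This kernel is two-sided exactly when $0<\theta<1$.
\end{remark}

Let $\eta\in C_c^\infty(B_1)$ be non-negative with integral one. Put $\eta_r=r^{-n}\eta(\cdot/r)$ and $k_r=\cL^*\eta_r$. For $|z|>2r$ we have $k_r(z)=(K*\eta_r)(z)$, and for $|z|\le2r$ Taylor's formula gives $|k_r(z)|\le Cr^{-n-\si}$. Hence
\begin{equation}\label{kr}
|k_r(z)|\le C(r+|z|)^{-n-\si},\qquad k_r\to K\ \text{ a.e. as }r\to0 .
\end{equation}

The following standard facts will be used in Section 4.

\begin{prop}\label{facts}
Let $\cL=-(-\Delta)^{\si/2}$, let $p_\tau$ be its heat kernel, and put $P_\tau v=p_\tau*v$.
\begin{enumerate}
\item \cite{BG} The function $p_\tau(x)$ is comparable to $\tau(\tau^{1/\si}+|x|)^{-n-\si}$.
\item Let $v$ be bounded and continuous on $\R^n\times[-r^\si,0]$, and let $v_t=\cL v$ in the sense of distributions in $B_r\times(-r^\si,0)$. Then $v$ is a classical solution in $B_r\times(-r^\si,0]$, and $|\nabla v(\cdot,0)|\le Cr^{-1}\sup|v|$ in $B_{r/2}$.
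\item Let $v$ be bounded and continuous on $\R^n\times[t_1,t_2]$, and let $\nu=\cL v-v_t$ be a non-negative measure. Then, for a.e.\ $x$,
\begin{equation}\label{duhamel}
v(x,t_2)=P_{t_2-t_1}v(x,t_1)-\int_{\R^n\times(t_1,t_2)}p_{t_2-t}(x-y)\,d\nu(y,t).
\end{equation}
In particular $v(\cdot,t_2)\le P_{t_2-t_1}v(\cdot,t_1)$ everywhere.
\item \cite[Chapter II]{La} Let $n>\si$. The equilibrium potential $V$ of the unit ball is continuous, radially non-increasing, equal to one on $\overline B_1$, and smooth outside $\overline B_1$. It satisfies $0<V\le C|x|^{\si-n}$ and $-\cL V=c_{n,\si}(1-|x|^2)^{-\si/2}\one_{B_1}$.
\end{enumerate}
\end{prop}

Item 3 is Duhamel's formula. Item 2 follows by applying that formula to a cut-off of $v$, since the heat kernel is smooth away from its pole. Item 1 shows that $p_{\tau'}(x+y)$ is comparable to $p_\tau(x)$ when $\tau'$ is comparable to $\tau$ and $|y|\le C\tau^{1/\si}$. We use this without comment. It also gives
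\begin{align}
Jv(x)&\ge c\,\tau^{-1}P_\tau v(x^*)&&\text{if }v\ge0\text{ and }|x-x^*|\le\tau^{1/\si},\label{Jlow}\\
p_{\tau'}&\ge c\,(\tau/\tau')^{n/\si}\,p_\tau&&\text{if }\tau\le2\tau'.\label{pcomp}
\end{align}

\subsection{Weak solutions and an inequality of Kato type}

\begin{defi}\label{sol}
Let $\Omega\subset\R^n$ be open and $Q=\Omega\times(0,T)$. A pair $(u,\chi)$ is a solution to \eqref{P} in $Q$ if:
\begin{enumerate}
\item $u\in L^\infty(\R^n\times(0,T))$, $u$ is continuous in $Q$, and $\chi$ is measurable with $\chi\in H(u)$ a.e.\ in $Q$;
\item $\iint\big((u+\chi)\phi_t+u\,\cL^*\phi\big)\,dx\,dt=0$ for every $\phi\in C_c^\infty(Q)$.
\end{enumerate}
\end{defi}

No boundary or initial condition is imposed. By a solution to \eqref{sharp} we mean a solution of the form $(u,\one_{\{x<s(t)\}})$, with $s$ continuous and $u$ extended as in Remark \ref{slab}. This includes classical solutions, because (\ref{sharp}-$iii$) is the Rankine--Hugoniot condition. For the fractional Laplacian in $\R^n$, each initial enthalpy $e_0\in L^\infty$ gives rise to a unique bounded distributional solution, and its temperature is continuous for $t>0$; see \cite{DEV2,AC}. In that case the continuity in Definition \ref{sol} is no restriction.

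Observe that $\cM=\{0<e<1\}$, that $u\le0$ where $e<1$, and that $u\ge0$ where $e>0$. The transformation $(u,\chi)\mapsto(-u,1-\chi)$ maps solutions to solutions.

\begin{lemma}\label{kato}
Let $v\in L^\infty(\R^n\times(0,T))$ be continuous in $Q$ and satisfy $v_t=\cL v$ in the open set $Q\cap\{v>0\}$. Then $\cL v_+-\p_tv_+$ is a non-negative Radon measure on $Q$, and
\begin{equation}\label{katoineq}
\cL v_+-\p_tv_+\ \ge\ \one_{\{v\le0\}}Jv_++\one_{\{v>0\}}Jv_- .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,\ve]$ for some $\ve>0$. Put
\[
B(a,b)=\beta(b)-\beta(a)-\beta'(a)(b-a)\ge0 .
\]
Let $v^\delta$ be a mollification of $v$ in space and time, and fix $0\le\phi\in C_c^\infty(Q)$. For small $\delta$, uniform continuity shows that $v>0$ in the $\delta$-neighbourhood of every point of $\operatorname{supp}\phi$ at which $v^\delta>\ve$. At such points $\p_tv^\delta=\cL v^\delta$. Therefore, on $\operatorname{supp}\phi$,
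\[
\cL\beta(v^\delta)-\p_t\beta(v^\delta)=\cL\beta(v^\delta)-\beta'(v^\delta)\cL v^\delta=\int B\big(v^\delta(x,t),v^\delta(x+z,t)\big)K(z)\,dz .
\]
We multiply by $\phi$, integrate, and move the operators on the left onto $\phi$. We let $\delta\to0$, and then let $\beta(a)\to a_+$ locally uniformly with $\beta'(a)\to\one_{\{a>0\}}$. The limit of $B(a,b)$ is $b_+$ if $a\le0$, and $b_-$ if $a>0$. Fatou's lemma gives \eqref{katoineq} tested against $\phi$.
\end{proof}

If $(u,\chi)$ is a solution, then $\chi$ is constant on each of the open sets $\{u>0\}$ and $\{u<0\}$. So Lemma \ref{kato} applies to both $u$ and $-u$. We write
\[
\nu_\pm=\cL u_\pm-\p_tu_\pm\ge0 .
\]
Since these measures are locally finite, we obtain
\begin{equation}\label{L1}
\one_{\{u\le0\}}Ju_+\in L^1_{loc}(Q),\qquad \one_{\{u\ge0\}}Ju_-\in L^1_{loc}(Q),\qquad \nu_\pm\ge\min\{Ju_+,Ju_-\}.
\end{equation}

\section{The evolution of the liquid fraction}

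For a function $v$ we write
\[
v_r(x,t)=\int v(x+y,t)\eta_r(y)\,dy,\qquad A_rv(x,t)=\int v(x+z,t)k_r(z)\,dz .
\]
On compact subsets of $Q$ and for small $r$, equation (\ref{P}-$i$) gives $\p_te_r=A_ru$. In particular, $e_r$ is Lipschitz in time.

In this section $G\in C^2(\R)$ satisfies $G(0)=0$, $0\le G'\le1$, and $G'=0$ outside $(0,1)$. If $G'\to\one_{(0,1)}$ pointwise, then $G(e)\to\chi$.

\subsection{Two-sided kernels}

\begin{theo}\label{structure}
Let $K$ be two-sided and let $(u,\chi)$ be a solution to \eqref{P} in $Q$. Then $\one_{\cM}J|u|\in L^1_{loc}(Q)$ and
\begin{equation}\label{main}
\p_t\chi=\one_{\cM}\,Ju\qquad\text{in }\mathcal D'(Q).
\end{equation}
In particular, $t\mapsto\chi(x,t)$ is locally absolutely continuous for a.e.\ $x\in\Omega$.
\end{theo}

\begin{proof}
The integrability follows from \eqref{L1}, since $u=0$ on $\cM$. By the chain rule,
\begin{equation}\label{chain}
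\p_tG(e_r)=G'(e_r)A_ru_+-G'(e_r)A_ru_- .
\end{equation}
The function $A_ru_+$ alone need not be equi-integrable as $r\to0$. We show that the factor $G'(e_r)$ makes it so.

Since $G'$ is Lipschitz and vanishes on $[1,\infty)$, and $e$ is bounded, Jensen's inequality gives
\[
G'(e_r)\le C(1-e_r)_+\le C\big((1-e)_+\big)_r\le C\big(\one_{\{e<1\}}\big)_r .
\]
By \eqref{kr} and the lower bound on $K$, we have $|k_r(z)|\le CK(z-y)$ whenever $|y|\le r$. Hence
\[
|A_ru_+(x,t)|\le C\,Ju_+(x+y,t)\qquad\text{for every }|y|\le r .
\]
We multiply this inequality by $\one_{\{e<1\}}(x+y,t)\,\eta_r(y)$ and integrate in $y$. Together with the previous bound, this yields
\begin{equation}\label{dom}
|G'(e_r)A_ru_+|\le C f_r,\qquad\text{where } f:=\one_{\{e<1\}}Ju_+ .
\end{equation}
By \eqref{L1}, $f\in L^1_{loc}(Q)$. Thus $f_r\to f$ almost everywhere and in $L^1_{loc}(Q)$.

We now find the pointwise limit of the left side of \eqref{dom}. At a.e.\ point with $e\ge1$ it is zero, because $f_r\to0$ there. At a.e.\ point with $e<1$ we have $e_r\to e$ and $Ju_+<\infty$. At such a point $A_ru_+\to Ju_+$ by dominated convergence, because $|k_r|\le CK$ and $k_r\to K$ a.e. The dominated convergence theorem, with the convergent majorants $Cf_r$, now gives
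\[
G'(e_r)A_ru_+\to G'(e)\one_{\cM}Ju_+\qquad\text{in }L^1_{loc}(Q).
\]
The same argument, with $G'(e_r)\le C(e_r)_+$ and $f=\one_{\{e>0\}}Ju_-$, gives $G'(e_r)A_ru_-\to G'(e)\one_{\cM}Ju_-$.

Passing to the limit in \eqref{chain}, we obtain $\p_tG(e)=G'(e)\one_{\cM}Ju$. Letting $G'\to\one_{(0,1)}$ gives \eqref{main}.
\end{proof}

\begin{coro}\label{rigid}
Let $K$ be two-sided. If $\cM$ has measure zero, then $\chi$ does not depend on $t$, and $u_t=\cL u$ in all of $Q$. In particular, if $0<\theta<1$, then $s$ is constant in every solution to \eqref{sharp}.
\end{coro}

This is immediate from \eqref{main}. Since the theorem is local, the corollary also applies in every subcylinder of $Q$. For the Cauchy problem it identifies all the data which do not produce a mushy region.

\begin{coro}\label{cauchy}
Let $\cL=-(-\Delta)^{\si/2}$ in $\R^n$, and let $e_0=u_0+\chi_0\in L^\infty$ with $\chi_0\in H(u_0)$. The solution with initial enthalpy $e_0$ has $|\cM|=0$ in $\R^n\times(0,T)$ if and only if
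\[
\chi_0\in\{0,1\}\quad\text{and}\quad\chi_0\in H(P_tu_0)\qquad\text{a.e., for all }0<t<T .
\]
In particular, let $n=1$, and let $u_0=A>0$ for $x<0$ and $u_0=-B<0$ for $x>0$. For every $\si\in(0,2)$, the solution has a mushy region of positive measure if and only if $A\ne B$.
\end{coro}

\begin{proof}
If the condition holds, then $(P_tu_0,\chi_0)$ is a solution. By uniqueness it is the solution, and it has no mushy region.

Conversely, let $|\cM|=0$. By Corollary \ref{rigid}, $\chi=\chi(x)\in\{0,1\}$ and $u=P_t(e_0-\chi)$. The graph of $H$ is closed, so letting $t\to0$ gives $\chi\in H(e_0-\chi)$. The decomposition of $e_0$ into a temperature and a liquid fraction is unique, hence $\chi=\chi_0$.

For the step data, $P_tu_0$ is continuous and decreasing in $x$, and equals $(A-B)/2$ at $x=0$. It changes sign at the origin exactly when $A=B$.
\end{proof}

The solutions with step data are the self-similar solutions of \cite{DEV2}.

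\subsection{The Caputo flux}

For $\theta=1$ the flux at a point depends only on the temperature to its left. In this case one half of Theorem \ref{structure} remains true.

\begin{theo}\label{caputo}
Let $\cL=\p_xD^\al_x$ and let $(u,\chi)$ be a solution to \eqref{P} in $(0,\ell)\times(0,T)$. Assume that $\chi(\cdot,t)$ is non-increasing for a.e.\ $t$. Then
\[
\p_t\chi\le\one_{\cM}\,Ju_+\in L^1_{loc}.
\]
In particular, if $\theta=1$, then $s$ is non-increasing in every solution to \eqref{sharp}.
\end{theo}

\begin{proof}
Here $K(z)=c|z|^{-2-\al}$ for $z<0$, and $K(z)=0$ for $z>0$. Choose $\eta$ with support in $(-1,0)$. Then $k_r(z)=0$ for $z\ge0$, so \eqref{kr} again gives $|k_r|\le CK$.

Put $w=e+u_-=u_++\chi$. Since $\nu_-\ge0$, we have
\[
\p_tw\le\cL u+\cL u_-=\cL u_+ .
\]
The function $w_r=e_r+(u_-)_r$ is continuous in time, and $\p_tw_r\le A_ru_+$. Because $G'\ge0$, it follows that
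\[
\p_tG(w_r)\le G'(w_r)A_ru_+ .
\]
If $\chi(x,t)=1$, then $\chi=1$ to the left of $x$, so $w_r(x,t)\ge1$ and $G'(w_r(x,t))=0$. Hence the right side is bounded in absolute value by $C\one_{\{\chi<1\}}Ju_+$, which is locally integrable by \eqref{L1}. As in the proof of Theorem \ref{structure}, the right side converges a.e.\ to $G'(w)\one_{\cM}Ju_+$. We let $r\to0$ and then $G'\to\one_{(0,1)}$, so that $G(w)\to\chi$.
\end{proof}

\begin{note}
A receding front can be sharp, so Theorem \ref{structure} fails for the Caputo flux. Let $E_\al$ be the Mittag-Leffler function, let $\xi=x-\ell+t$ for $0<t<\ell$, and put
\[
u=1-E_\al(\xi_+^\al),\qquad\chi=\one_{\{\xi<0\}} .
\]
Then $q=-D^\al_xu=E_\al(\xi_+^\al)\one_{\{\xi>0\}}=1-e$. Both $e$ and $q$ depend only on $\xi$, so $e_t+q_x=0$. This is a solution to \eqref{sharp} with $s(t)=\ell-t$.
\end{note}

\begin{note}
The one-phase model of \cite{Ry,RRV} uses the Caputo flux in the liquid and sets $q=0$ in the solid. It is not a special case of \eqref{P}, and Theorem \ref{caputo} does not conflict with its solvability. The theorem shows that its advancing sharp front has no counterpart once the same flux law is imposed in the solid, whatever the temperature of the solid may be.
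\end{note}

\section{The modulus of continuity of the temperature}

In this section $\cL=-(-\Delta)^{\si/2}$, and $(u,\chi)$ is a solution to \eqref{P} in $\R^n\times(0,T)$ with $|u|\le M$. We fix $t_*\in(0,T)$. All constants, and the meaning of ``small $r$'', depend only on $n,\si,M,t_*$. For $0<r\le1/2$ we put
\begin{equation}\label{omega}
\omega(r)=\begin{cases}
|\log r|^{-n/(n-\si)}&\text{if }n>\si,\\
\exp\big(-\gamma|\log r|^{1/2}\big)&\text{if }n=\si=1,\\
r^\gamma&\text{if }n=1<\si,
\end{cases}
\end{equation}
where $\gamma>0$ is a small constant which may be decreased during the proof.

The argument has three parts. First, near any point, at least one of $u_+$ and $u_-$ decays like a power. Second, if $u_+$ does not decay like a power at a point where $u\le0$, then Theorem \ref{structure} implies that the material near this point only melts. The total heat received by the point is then bounded. Third, this bound forces $u_+$ to decay at the rate \eqref{omega}.

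\subsection{Averages of the two phases}

Given a pole $(x^*,t^*)$ with $t^*\ge t_*/2$, and $0<\tau\le t_*/4$ with $t^*-\tau<T$, we define
\begin{equation}\label{Phi}
\Phi_\pm(\tau)=P_\tau u_\pm(x^*,t^*-\tau).
\end{equation}

\begin{lemma}\label{twophase}
The functions $\Phi_\pm$ are continuous and non-decreasing. There is $c_1>0$ such that $\min\{\Phi_+(\tau),\Phi_-(\tau)\}\le C\tau^{c_1}$.
\end{lemma}

\begin{proof}
Continuity is clear. By \eqref{duhamel}, for $\tau'<\tau''$,
\begin{equation}\label{incr}
\Phi_\pm(\tau'')-\Phi_\pm(\tau')=\int_{\{\tau'<t^*-t<\tau''\}}p_{t^*-t}(x^*-y)\,d\nu_\pm(y,t)\ge0 .
\end{equation}
Put $\Psi=\min\{\Phi_+,\Phi_-\}$. By \eqref{L1} and \eqref{Jlow}, we have $\nu_\pm\ge c\,\Psi(\tau)/\tau$ at the points with $t=t^*-\tau$ and $|y-x^*|\le\tau^{1/\si}$. Hence both increments in \eqref{incr} are at least $c_1\int_{\tau'}^{\tau''}\Psi(\tau)\,d\tau/\tau$. The same is then true of the increment of $\Psi$. It follows that $\tau^{-c_1}\Psi(\tau)$ is non-decreasing, and we conclude from $\Psi(t_*/4)\le M$.
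\end{proof}

\subsection{The estimate at a point which is not liquid}

Fix $\ve\in(0,1/2)$ with $\ve(1+n/\si)<c_1/2$.

\begin{lemma}[Bound for the heat received]\label{received}
Let $t_0\ge t_*/2$ and $u(x_0,t_0)\le0$. Let $r$ be small, put $R=r^{1-\ve}$, and suppose that
\[
a:=P_{r^\si}u_+(x_0,t_0)\ge r^{\ve\si}.
\]
Then
\begin{equation}\label{carleson}
\int_{t_0-R^\si/2}^{t_0}Ju_+(x_0,t)\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $(x_0,t_0)=(0,0)$. Put $\tau_0=r^\si$ and use the pole $(0,\tau_0)$ in \eqref{Phi}. Then $\Phi_+(\tau)\ge a$ for $\tau\ge\tau_0$.

\emph{Step 1: the negative part is small.} Let $b=\tau_0^{c_1/2}$. Since $R^\si\le\tau_0^{1/2}$, Lemma \ref{twophase} gives $\min\{\Phi_+,\Phi_-\}(3R^\si)\le Cb$, and $Cb<a$ for small $r$. Hence $\Phi_-(3R^\si)\le Cb$. We apply Proposition \ref{facts}, item 3, to $u_-$, starting from the time $\tau_0-3R^\si$. For $x\in B_R$ and $-R^\si\le t\le0$ this gives
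\begin{equation}\label{cold}
u_-(x,t)\le C_1b,\qquad P_{R^\si}u_-(0,t)\le C_1b .
\end{equation}
At the same points, \eqref{Jlow} and \eqref{pcomp} give
\begin{equation}\label{hot}
R^\si Ju_+(x,t)\ge c\,P_{R^\si}u_+(0,t)\ge c\,(\tau_0/R^\si)^{n/\si}\,\Phi_+(\tau_0-t)\ge c\,\tau_0^{\ve(1+n/\si)}=:b' .
\end{equation}
By the choice of $\ve$, we have $b'/b\to\infty$ as $r\to0$.

\emph{Step 2: the negative part vanishes near the origin.} Let $I=[-R^\si/2,0]$. Choose a smooth $\zeta\ge0$ on $\R^n\times[-1,0]$ which vanishes on $B_{1/2}\times[-1/2,0]$, and equals one if $|x|\ge3/4$ or $t=-1$. On $\R^n\times[-R^\si,0]$ consider
\[
Z=u_-\one_{B_R}-C_1b\,\zeta(x/R,t/R^\si).
\]
By \eqref{cold}, $Z\le0$ if $|x|\ge3R/4$ or $t=-R^\si$. Suppose that $Z$ has a positive maximum. At the maximum point $u<0$, so $u$ is a classical solution of the linear equation near it, and $(\p_t-\cL)Z\ge0$ there. However, in $\{u<0\}$ we have $(\p_t-\cL)u_-=-Ju_+$. By \eqref{cold} and \eqref{hot}, at the maximum point,
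\[
(\p_t-\cL)Z\le-Ju_++J\big(u_-\one_{\R^n\setminus B_R}\big)+CbR^{-\si}\le(Cb-b')R^{-\si}<0 .
\]
This is a contradiction. Thus $Z\le0$, and $u\ge0$ in $B_{R/2}\times I$. Using \eqref{cold} and \eqref{hot} again, we get
\begin{equation}\label{net}
Ju_-\le CbR^{-\si}<Ju_+\qquad\text{in }B_{R/4}\times I .
\end{equation}

\emph{Step 3: $u(0,t)=0$ for all $t\in I$.} By \eqref{net} and Theorem \ref{structure}, $\p_t\chi\ge0$ in $B_{R/4}\times I$. Suppose that $u(0,t_1)>0$ for some $t_1$ in the interior of $I$. Then $\chi=1$ near $(0,t_1)$, and therefore in a cylinder $B_\delta\times(t_1,0)$. So $u$ is a non-negative classical solution of $u_t=\cL u$ in $B_\delta\times(t_1,0]$, and $u(0,0)=0$. It follows that
\[
0\ge u_t(0,0)=Ju_+(0,0)-Ju_-(0,0),
\]
which contradicts \eqref{net}.

\emph{Step 4: integration in time.} Let $W=\int_Iu(\cdot,t)\,dt$. This function is bounded and continuous, $W\ge0$ in $B_{R/2}$, and $W(0)=0$. Integrating (\ref{P}-$i$) in time gives $\cL W\le2M+1$ in the sense of distributions.

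Let $\psi$ be smooth, with bounded derivatives, bounded, zero at the origin and positive elsewhere. Let $W^\delta$ be a mollification of $W$. The minimum of $W^\delta+\psi$ over $\overline B_{R/4}$ is attained at points $x_\delta\to0$. We evaluate $\cL(W^\delta+\psi)$ at $x_\delta$ and discard the non-negative contribution of $\{|z|<\rho\}$, where $\rho<R/8$. Letting $\delta\to0$, and then replacing $\psi$ by arbitrarily small multiples of itself, we get
\[
\int_{|z|>\rho}W(z)K(z)\,dz\le2M+1 .
\]
Letting $\rho\to0$ gives $\int_I\big(Ju_+-Ju_-\big)(0,t)\,dt\le2M+1$. Together with the first inequality in \eqref{net}, this proves \eqref{carleson}.
\end{proof}

\begin{lemma}\label{key}
If $t_0\ge t_*/2$, $u(x_0,t_0)\le0$ and $r$ is small, then $P_{r^\si}u_+(x_0,t_0)\le C_0\,\omega(r)$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{received}. We may assume that $a\ge r^{\ve\si}$, since otherwise there is nothing to prove. Let $\tau_k=4^k\tau_0$, and let $N$ be the largest integer with $\tau_N\le R^\si/2$. Then $N\ge c|\log r|$. Put $\Phi_k=\Phi_+(\tau_k)$, so that $a=\Phi_0\le\dots\le\Phi_N\le M$. For $0\le k<N$ put
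\[
\kappa_k=1-\frac{\Phi_k}{\Phi_{k+1}},\qquad \ell_k=\int_{\tau_k}^{\tau_{k+1}}Ju_+(0,\tau_0-\tau)\,d\tau .
\]
By \eqref{carleson},
\begin{equation}\label{sum}
\sum_{k<N}\ell_k\le C .
\end{equation}

\emph{Step 1: slow decay at one scale makes $\ell_k$ large.} Let $g(\rho)$ be $\rho^{\si-n}$, $1+|\log\rho|$ or $1$, according as $n>\si$, $n=\si$ or $n<\si$. We claim that there is $c_2>0$ such that, for $0<\rho\le1$,
\begin{equation}\label{claim}
g(\rho)\,\kappa_k\le c_2\qquad\Longrightarrow\qquad\ell_k\ge c\,\rho^{-\si}\,\Phi_{k+1}.
\end{equation}
These quantities are invariant under the parabolic scaling, so we may take $\tau_k=1$. We move the pole to the origin. Then $\Phi_k$ and $\Phi_{k+1}$ are computed at the times $-1$ and $-4$.

Let $\nu$ be the restriction of $\nu_+$ to $\{-4<t<-1\}$. By \eqref{incr},
\[
\int(1+|y|)^{-n-\si}\,d\nu\le C(\Phi_{k+1}-\Phi_k)=C\kappa_k\Phi_{k+1}.
\]
For $-2\le t\le-1$ we have $P_{t+4}u_+(\cdot,-4)\ge c\,\Phi_{k+1}$ in $B_1$. Put $\mathcal G=\int_0^3p_\tau\,d\tau$. Integrating \eqref{duhamel} over these times, we obtain for a.e.\ $x\in B_1$
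\[
\int_{-2}^{-1}u_+(x,t)\,dt\ge c\,\Phi_{k+1}-\int\mathcal G(x-y)\,d\nu(y,t').
\]
By Proposition \ref{facts}, item 1, $\mathcal G(x)\le Cg(|x|)$ for $|x|\le1$, and $\mathcal G(x)\le C|x|^{-n-\si}$ for all $x$. Hence the mean of $\mathcal G(\cdot-y)$ over $B_\rho$ is at most $Cg(\rho)(1+|y|)^{-n-\si}$. Since $K\ge c\rho^{-n-\si}$ on $B_\rho$, we conclude that
\[
C\rho^\si\ell_k\ge\frac1{|B_\rho|}\int_{B_\rho}\int_{-2}^{-1}u_+\,dt\,dx\ge\big(c-Cg(\rho)\kappa_k\big)\Phi_{k+1}.
\]
This proves \eqref{claim}.

\emph{Step 2: counting the scales when $n>\si$.} For $j\ge0$ let
\[
S_j=\{k<N:\ 2^ja\le\Phi_{k+1}<2^{j+1}a\},
\]
and let $N_j$ be its cardinality. The set $S_j$ consists of consecutive integers. Its first element contributes at most one to $\sum_{k\in S_j}\kappa_k$, and the remaining ones together contribute at most one. Hence at least half of the indices $k\in S_j$ satisfy $\kappa_k\le4/N_j$.

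If $N_j\ge4/c_2$, we apply \eqref{claim} to these indices with $\rho^{n-\si}=4/(c_2N_j)$. By \eqref{sum},
\[
2^ja\,N_j^{\,1+\si/(n-\si)}\le C .
\]
The same inequality holds if $0<N_j<4/c_2$, because $2^ja\le M$. Summing over $j$, we get
\[
c|\log r|\le N\le C\sum_{j\ge0}(2^ja)^{-(n-\si)/n}\le Ca^{-(n-\si)/n},
\]
which is the desired bound.

\emph{Step 3: the case $n=1\le\si$.} Take $\rho=(c'a)^{1/\si}$, with $c'$ so small that $\rho\le1$ and the conclusion of \eqref{claim} contradicts \eqref{sum}. Then $\kappa_k>c_2/g(\rho)$ for every $k<N$. On the other hand $\sum_k\kappa_k\le\log(M/a)$. Hence $N\le C\log^2(C/a)$ if $\si=1$, and $N\le C\log(C/a)$ if $\si>1$. In both cases $a\le C\omega(r)$ for small $\gamma$.
\end{proof}

\subsection{The continuity estimate}

\begin{theo}\label{modulus}
Let $\cL=-(-\Delta)^{\si/2}$ with $\si\in(0,2)$, and let $(u,\chi)$ be a solution to \eqref{P} in $\R^n\times(0,T)$ with $|u|\le M$. Let $t_*\in(0,T)$, and let $\omega$ be given by \eqref{omega}. Then
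\[
|u(x,t)-u(x',t')|\le C\,\omega\big(|x-x'|+|t-t'|\big)
\]
whenever $t,t'\in[t_*,T)$ and $0<|x-x'|+|t-t'|\le1/2$. The constants $C$ and $\gamma$ depend only on $n,\si,M,t_*$.
\end{theo}

\begin{proof}
We may assume that $\omega(r)\ge r^{c_1\si}$ for small $r$.

\emph{Step 1: a large temperature excludes a recent change of phase nearby.} We claim that there is a constant $A$ with the following property. If $t^*\ge t_*$, $r$ is small and $a:=u(x^*,t^*)\ge A\,\omega(r)$, then $u>0$ in $\overline B_r(x^*)\times[t^*-r^\si,t^*]$.

Translate $(x^*,t^*)$ to the origin and take it as the pole in \eqref{Phi}. Then $\Phi_+\ge a$. For large $A$, Lemma \ref{twophase} gives $\Phi_-(3r^\si)\le Ca/A$. Put $m(t)=P_{r^\si}u_+(0,t)$. Then
\begin{equation}\label{mlow}
m(t)\ge c\,a\ \ \text{for }-2r^\si\le t\le-r^\si,\qquad P_{r^\si}u_-(0,t)\le Ca/A\ \ \text{for }-2r^\si\le t\le0 .
\end{equation}
For $x\in\overline B_r$, the average $P_{r^\si}u_+(x,t)$ is comparable to $m(t)$. So Lemma \ref{key} shows that
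\begin{equation}\label{impl}
m(t)\ge C_2\,\omega(r)\qquad\Longrightarrow\qquad u(\cdot,t)>0\ \text{ on }\overline B_r .
\end{equation}
For large $A$ it follows that $u>0$ on $\overline B_r\times[-2r^\si,-r^\si]$. Let $t_1\in(-r^\si,0]$ be maximal such that $u>0$ on $\overline B_r\times[-2r^\si,t_1)$.

Choose a smooth function $\zeta$ which is positive in $B_1$ and zero elsewhere. Outside $B_1$ we have $\cL\zeta=J\zeta\ge c\,p_1$. By continuity, it follows that $\cL\zeta\ge c\,p_1-C\zeta$ everywhere. Also $|\cL\zeta|\le Cp_1$. Put
\[
y(t)=r^{-n}\int u(x,t)\,\zeta(x/r)\,dx .
\]
For $-2r^\si<t<t_1$ the linear equation holds on the support of $\zeta(\cdot/r)$. Therefore
\[
0\le y\le Cm,\qquad r^\si y'\ge c\,m-Cy-Ca/A .
\]
By \eqref{mlow}, for large $A$ we first obtain $y(-r^\si)\ge c\,a$. We then obtain $y\ge c\,a$ on $[-r^\si,t_1]$, with a smaller constant $c$ which is independent of $A$. Hence $m(t_1)\ge c\,a$. For large $A$, \eqref{impl} gives $u(\cdot,t_1)>0$ on $\overline B_r$. By continuity and the maximality of $t_1$, we have $t_1=0$. This proves the claim. By symmetry, the corresponding statement holds for $-u$.

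\emph{Step 2: continuity in space.} Let $t\ge t_*$ and $|x-x'|\le r^2$, with $r$ small. If both $|u(x,t)|$ and $|u(x',t)|$ are smaller than $A\,\omega(r)$, their difference is at most $2A\,\omega(r)$. Otherwise, by Step 1, $u$ solves the linear equation in a backward cylinder of radius $r$ centred at one of the two points. Proposition \ref{facts}, item 2, then gives $|u(x,t)-u(x',t)|\le Cr$. After decreasing $\gamma$, we obtain $|u(x,t)-u(x',t)|\le C\,\omega(|x-x'|)$.

\emph{Step 3: continuity in time.} We have $u=F(e)$, where $F(e)=(e-1)_+-e_-$ is non-decreasing and $1$-Lipschitz. Since $e_r(x,t)$ is an average of $e(\cdot,t)$ over $B_r(x)$, the value $F(e_r(x,t))$ lies between the infimum and the supremum of $u(\cdot,t)$ on this ball. By Step 2, $|F(e_r)-u|\le C\,\omega(r)$. By \eqref{kr}, $|\p_te_r|=|A_ru|\le Cr^{-\si}$. Hence
\[
|u(x,t)-u(x,t')|\le C\,\omega(r)+C|t-t'|\,r^{-\si}.
\]
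We choose $r=|t-t'|^{1/(2\si)}$ and decrease $\gamma$ once more.
\end{proof}

\subsection{Optimality of the modulus}

We construct a solution by prescribing a shrinking ball on which the temperature vanishes. The initial liquid fraction is then chosen so that each point finishes melting exactly when it leaves the ball.

\begin{theo}\label{optimal}
Let $\cL=-(-\Delta)^{\si/2}$ with $n>\si$. There is $c=c(n,\si)>0$ such that the following holds for every small $r$. There are a solution to \eqref{P} in $\R^n\times(0,T)$ with $0\le u\le1$, a time $t\in(1/2,T)$, and a point $x$ with $|x|=r$, such that
\[
u(x,t)-u(0,t)\ge c\,|\log r|^{-n/(n-\si)} .
\]
\end{theo}

\begin{proof}
We work on the time interval $[-1,-\tau]$, where $\tau=r^\si$, and translate it at the end. Put $L=|\log r|$. Let $\delta$ be small, to be chosen below, and put
\[
\rho(t)=\delta|t|^{1/\si},\qquad E=\{|x|\le\rho(t)\},\qquad\overline U(x,t)=1-V\big(x/\rho(t)\big),
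\]
where $V$ is the potential in Proposition \ref{facts}, item 4. Then $\overline U=0$ on $E$, $0\le\overline U_t\in L^1_{loc}$, and
\[
\cL\overline U=\mu:=c_{n,\si}\big(\rho(t)^2-|x|^2\big)^{-\si/2}\,\one_E,\qquad\int\mu(x,t)\,dx=C\rho(t)^{n-\si}.
\]

\emph{Step 1: the temperature.} Outside $E$, the function $\overline U$ is a supersolution of $U_t=\cL U$, and the stationary function $\overline U(\cdot,-1)$ is a subsolution. The two agree on $E$ and at $t=-1$. Perron's method gives a continuous function $U$ between them which solves $U_t=\cL U$ outside $E$. By Lemma \ref{kato}, $\nu=\cL U-U_t$ is a non-negative measure, and it is supported in $E$.

We show that $\nu\le\mu$. The function $Z=\overline U-U\ge0$ vanishes on $E$ and satisfies $Z_t-\cL Z=\overline U_t$ classically outside $E$. For $\beta$ as in the proof of Lemma \ref{kato}, with $0\le\beta'\le1$, convexity gives
\[
\cL\beta(Z)-\p_t\beta(Z)\ge-\beta'(Z)\,\overline U_t\ge-\overline U_t .
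\]
In the limit, $\cL Z-Z_t\ge-\overline U_t$. The left side equals $\mu-\overline U_t-\nu$. Hence $\nu$ is a function and $0\le\nu\le\mu$.

\emph{Step 2: the heat received by each point.} Using $\rho$ as the variable of integration, we have for every $x$
\begin{equation}\label{marg}
\int_{-1}^{-\tau}\mu(x,t)\,dt=C\delta^{-\si}\int_{\delta r}^{\delta}\Big(1-\frac{|x|^2}{\rho^2}\Big)^{-\si/2}\one_{\{\rho>|x|\}}\,\frac{d\rho}{\rho}\le C_3\,\delta^{-\si}L .
\end{equation}
Indeed, the range $|x|<\rho<2|x|$ contributes a bounded amount to the last integral, since $\si<2$. On the remaining range the integrand is at most $C/\rho$.

\emph{Step 3: $U$ stays large at distance $r$.} Let $|x|\ge r$. By \eqref{duhamel},
\[
1-U(x,-\tau)=P_{1-\tau}\big[V(\cdot/\delta)\big](x)+\int_{-1}^{-\tau}\int p_{|t|-\tau}(x-y)\,\nu(y,t)\,dy\,dt .
\]
The first term is at most $C\delta^{n-\si}$, because $V(y/\delta)\le C\delta^{n-\si}|y|^{\si-n}$. For $|y|\le\rho(t)$ we have $p_{|t|-\tau}(x-y)\le C|t|^{-n/\si}$. This is clear if $|t|\ge2\tau$. If $|t|\le2\tau$, it follows from $|x-y|\ge r/2$, which holds for small $\delta$. The second term is therefore at most
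\[
C\int_{-1}^{-\tau}|t|^{-n/\si}\rho(t)^{n-\si}\,dt\le C\delta^{n-\si}L .
\]
We choose $\delta^{n-\si}=c_3/L$ with $c_3$ small. Then $U(x,-\tau)\ge1/2$ for $|x|\ge r$.

\emph{Step 4: the solution.} Put $a=\delta^\si/(C_3L)=c\,L^{-n/(n-\si)}$, and define
\[
u=aU,\qquad\chi(x,t)=1-a\int_t^{-\tau}\nu(x,t')\,dt' .
\]
By \eqref{marg}, $0\le\chi\le1$. Since the ball shrinks, $\chi=1$ outside $E$, and $u=0$ on $E$. Hence $\chi\in H(u)$. Moreover
\[
\p_t(u+\chi)=a(U_t+\nu)=\cL u .
\]
So $(u,\chi)$ is a solution. By continuity, for $t$ close to $-\tau$ we have $u(x,t)\ge a/3$ for $|x|=r$, while $u(0,t)=0$.
\end{proof}

\section{Conclusions}

We have studied the two-phase Stefan problem with a non-local flux acting in both phases. For two-sided kernels, the Stefan condition is replaced by the pointwise law \eqref{main}: a point changes phase only by spending a positive time in the mushy region. For the Caputo flux, with the liquid on the left, this remains true for melting, while freezing can take place at a sharp front. For the fractional Laplacian, the same law leads to the optimal modulus of continuity of the temperature when $n>\si$, and to a H\"older estimate when $n=1<\si$.

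Some questions remain. Theorem \ref{modulus} is proved only for the fractional Laplacian in the whole space, and we have not shown that its modulus is optimal when $n=\si=1$. The initial liquid fractions in Theorem \ref{optimal} depend on $r$, and we do not know whether smooth two-phase data always give a H\"older continuous temperature. We also do not know whether $\p_t\chi$ belongs to $L^p_{loc}$ for some $p>1$.

\begin{thebibliography}{99}
\small

\bibitem{AC} I. Athanasopoulos and L. A. Caffarelli. Continuity of the temperature in boundary heat control problems. \emph{Adv. Math.} 224 (2010), 293--315.

\bibitem{ACM} I. Athanasopoulos, L. Caffarelli and E. Milakis. The two-phase Stefan problem with anomalous diffusion. \emph{Adv. Math.} 406 (2022).

\bibitem{BG} R. M. Blumenthal and R. K. Getoor. Some theorems on stable processes. \emph{Trans. Amer. Math. Soc.} 95 (1960), 263--273.

\bibitem{BCQ} C. Br\"andle, E. Chasseigne and F. Quir\'os. Phase transitions with midrange interactions: a nonlocal Stefan model. \emph{SIAM J. Math. Anal.} 44 (2012), 3071--3100.

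\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur. Regularity theory for parabolic nonlinear integral operators. \emph{J. Amer. Math. Soc.} 24 (2011), 849--869.

\bibitem{CE} L. A. Caffarelli and L. C. Evans. Continuity of the temperature in the two-phase Stefan problem. \emph{Arch. Rational Mech. Anal.} 81 (1983), 199--220.

\bibitem{CF} L. A. Caffarelli and A. Friedman. Continuity of the temperature in the Stefan problem. \emph{Indiana Univ. Math. J.} 28 (1979), 53--70.

\bibitem{CRS} L. Caffarelli, X. Ros-Oton and J. Serra. Obstacle problems for integro-differential operators: regularity of solutions and free boundaries. \emph{Invent. Math.} 208 (2017), 1155--1211.

\bibitem{DEV1} F. del Teso, J. Endal and J. L. V\'azquez. The one-phase fractional Stefan problem. \emph{Math. Models Methods Appl. Sci.} 31 (2021). arXiv:1912.00097.

\bibitem{DEV2} F. del Teso, J. Endal and J. L. V\'azquez. On the two-phase fractional Stefan problem. \emph{Adv. Nonlinear Stud.} 20 (2020). arXiv:2002.01386.

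\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{GZ} I. G. G\"otz and B. B. Zaltzman. Nonincrease of mushy region in a nonhomogeneous Stefan problem. \emph{Quart. Appl. Math.} 49 (1991), 741--746.

\bibitem{KLP} K. Kim, H.-S. Lee and H. Prasad. Logarithmic continuity for the nonlocal degenerate two-phase Stefan problem. Preprint, 2025.

\bibitem{La} N. S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{LV} M. Llorca and J. L. V\'azquez. The fractional Stefan problem: global regularity of the bounded selfsimilar solution. arXiv:2512.17725.

\bibitem{survey} S. Roscani, P. Rybka and L. Venturato. On problems governed by the one-dimensional space fractional diffusion equation with Caputo flux. arXiv:2612.05669.

\bibitem{RRV} S. Roscani, K. Ryszewska and L. Venturato. A one-phase space-fractional Stefan problem with no liquid initial domain. \emph{SIAM J. Math. Anal.} 54 (2022). arXiv:2111.06690.

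\bibitem{RRV2} S. Roscani, K. Ryszewska and L. Venturato. On a space fractional Stefan problem of Dirichlet type with Caputo flux. arXiv:2308.03502.

\bibitem{RTV} S. Roscani, D. Tarzia and L. Venturato. The similarity method and explicit solutions for the fractional space one-phase Stefan problems. \emph{Fract. Calc. Appl. Anal.} 25 (2022). arXiv:2009.12977.

\bibitem{Ry} K. Ryszewska. A space-fractional Stefan problem. \emph{Nonlinear Anal.} 199 (2020). arXiv:1910.00379.

\bibitem{Vo1} V. R. Voller. On a fractional derivative form of the Green--Ampt infiltration model. \emph{Adv. Water Resour.} 34 (2011), 257--262.

\bibitem{Vo2} V. R. Voller. Fractional Stefan problems. \emph{Int. J. Heat Mass Transfer} 74 (2014), 269--277.

\end{thebibliography}

\end{document}
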